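\documentclass[11pt, a4paper, oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Lc}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\bx}{\mathbin{\square}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Proper holomorphic maps from product domains]{Proper holomorphic maps from product domains to bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32H35, 32M15}

\begin{abstract}
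We study proper holomorphic maps from products of domains to bounded symmetric domains, without boundary regularity. We first classify the maps between arbitrary bounded symmetric domains of equal rank. Each of them is a product of identity maps and proper maps between balls, followed by a totally geodesic embedding. This completes theorems of Tsai and Chan, which exclude ball factors. Moreover, for arbitrary ranks we give a necessary and sufficient condition, in terms of its irreducible factors, for a reducible domain to map properly to a given bounded symmetric domain. The condition includes a case that does not come from product maps. For instance, every product of balls of total dimension $n$ maps properly to the polydisk of dimension $n+1$.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{Ts93}, Tsai settled a conjecture of Mok by showing that a proper holomorphic map from an irreducible bounded symmetric domain of rank $\ge2$ to a bounded symmetric domain of the same rank is totally geodesic. Kim-Mok-Seo \cite{KMS25} have obtained rigidity for irreducible domains with small rank differences. On the other hand, the domains of rank one, i.e., the balls, are flexible. Following L\o w \cite{Lw85}, who worked in high codimension, Stens\o nes \cite{St89} and Dor \cite{Dor93} constructed proper maps from balls to polydisks and convex domains in codimension one. A reducible domain may have factors of both kinds. For such domains, Seo \cite{Seo18} classified the equidimensional proper maps, in the tradition of Remmert-Stein \cite{RS60}. Later on, Chan \cite{Ch20} extended Tsai's theorem to reducible domains without ball factors. In this article, we allow arbitrary factors and arbitrary symmetric targets, including the exceptional ones.

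Denote by $\B^n$ the unit ball in $\C^n$, by $\Delta$ the unit disk, and by $D^{\mathrm I}_{p,q}$ the domain of complex $p$-by-$q$ matrices of operator norm $<1$. Bounded symmetric domains are not assumed irreducible. We say that $\Omega$ \emph{contains} a product $\Omega_1\times\cdots\times\Omega_k$ of bounded symmetric domains if this product has a totally geodesic holomorphic embedding into $\Omega$.

\begin{problem}\label{prob}
Let $D$ and $\Omega$ be bounded symmetric domains, with $D$ reducible.
\begin{enumerate}
\item Describe the proper holomorphic maps from $D$ to $\Omega$ when $\rank D=\rank\Omega$.
\item For arbitrary ranks, decide in terms of the irreducible factors of $D$ whether there is a proper holomorphic map from $D$ to $\Omega$.
\end{enumerate}
\end{problem}

\begin{remark}
Chan \cite[Section 3]{Ch20} asked whether the maps in (1) are totally geodesic. He proved that they are if $D$ has no ball factor, and showed by an example that they need not be otherwise. He also described them when $\Omega$ is a product of balls. The case where $D$ has a ball factor and $\Omega$ has a factor of rank $\ge2$ was left open. Concerning (2), the inequality $\rank D\le\rank\Omega$ is necessary by \cite{MT92,Ts93}.
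\end{remark}

We solve both parts of Problem \ref{prob}. In the first part the ball factors may even be replaced by arbitrary bounded domains, as follows.

\begin{theorem}\label{thm:A}
Let $D$ be a bounded symmetric domain without ball factors, possibly a point, and let $X_1,\ldots,X_l$ be bounded domains. Let $f:D\times X_1\times\cdots\times X_l\to\Omega$ be a proper holomorphic map to a bounded symmetric domain. Then, $\rank\Omega\ge\rank D+l$. If equality holds, then
\[ f(z,x_1,\ldots,x_l)=\iota\big(z,f_1(x_1),\ldots,f_l(x_l)\big) \]
for some proper holomorphic maps $f_j:X_j\to\B^{m_j}$ and some totally geodesic holomorphic embedding $\iota:D\times\B^{m_1}\times\cdots\times\B^{m_l}\to\Omega$.
\end{theorem}

Conversely, all maps of this form are proper. The map $(x,y)\mapsto(x,y,xy)$ from $\Delta^2$ to $\Delta^3$ shows that equality of the ranks is needed. The solution to the second part reads as follows.

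\begin{theorem}\label{thm:B}
Let $D=D_1\times\cdots\times D_k$ and $\Omega$ be bounded symmetric domains, with each $D_i$ irreducible. There is a proper holomorphic map from $D$ to $\Omega$ if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $\Omega$ contains a product $\Omega_1\times\cdots\times\Omega_k$ such that each $D_i$ has a proper holomorphic map to $\Omega_i$.
\item[(b)] $\Omega$ contains a product $\Omega_1\times\cdots\times\Omega_k\times\Delta$ such that $D_i$ has a proper holomorphic map to $\Omega_i$ whenever $\rank D_i\ge2$, and $\dim D_i\le\dim\Omega_i$ whenever $D_i$ is a ball.
\end{enumerate}
\end{theorem}

We do not address the existence problem for a single irreducible domain of rank $\ge2$, to which Theorem \ref{thm:B} reduces the general one. For products of balls the criterion is explicit.

\begin{corollary}\label{cor:C}
Let $D=\B^{n_1}\times\cdots\times\B^{n_k}$ and $n=n_1+\cdots+n_k$.
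\begin{enumerate}
\item There is a proper holomorphic map from $D$ to $\Delta^{n+1}$.
\item There is a proper holomorphic map from $D$ to $D^{\mathrm I}_{p,q}$ if and only if there are positive integers $a_i,b_i$ with $a_ib_i\ge n_i$ for all $i$, such that either
\begin{itemize}
\item $\sum a_i\le p$, $\sum b_i\le q$, and $a_ib_i>n_i$ whenever $a_i,b_i\ge2$, or
\item $\sum a_i<p$ and $\sum b_i<q$.
\end{itemize}
\end{enumerate}
\end{corollary}

Thus $\B^2\times\B^2$ maps properly to $\Delta^5$, while a product map requires $\Delta^6$. Likewise, $\B^4\times\B^4\times\B^4$ maps properly to $D^{\mathrm I}_{7,7}$, although condition (a) fails.

The first step of the proofs is to take radial limits in one factor at a time, as in Mok-Tsai \cite{MT92}. This assigns to each factor a family of boundary faces of $\Omega$, and we show that faces coming from different factors have intersecting closures. The key step is a fixed point argument. It shows that either the map can be projected to a face of $\Omega$, or the families become mutually orthogonal at a suitable base point. The resulting separation theorem (Theorem \ref{thm:sep}) yields Theorem \ref{thm:A}. It only gives a weak form of properness on each factor. For factors of rank $\ge2$ we recover properness from a rational moduli map. For balls this is impossible, and the failure accounts for condition (b).

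\section{Preliminaries}
We realize $\Omega$ as the open unit ball of the spectral norm $\|\cdot\|$ of a positive Hermitian Jordan triple system $Z$. The following facts are standard (see \cite{Lo75,Lo77,Sa80}).

\smallskip
\noindent\emph{Tripotents.} The product $\{x,y,z\}$ is symmetric and linear in $x,z$, and conjugate linear in $y$. For matrices it is $\frac12(xy^*z+zy^*x)$. Write $x\bx y$ for the operator $\{x,y,\cdot\}$. A tripotent is an element $e$ with $\{e,e,e\}=e$. Its Peirce spaces $Z_j(e)$, $j=0,1,2$, are the eigenspaces of $2\,e\bx e$, and $e$ is \emph{minimal} if $Z_2(e)=\C e\ne0$. We use the invariant inner product $(\cdot|\cdot)$, with norm $|\cdot|$, for which minimal tripotents have length $1$. The operators $x\bx x$ are positive semidefinite.

We write $x\perp y$, and call $x,y$ \emph{orthogonal}, if $x\bx y=0$. This relation is symmetric and implies $(x|y)=0$. For any set $S$ the annihilator $S^\perp$ is a subtriple, and $e^\perp=Z_0(e)$. Every $z$ is a sum $\sum\lambda_je_j$ with $\lambda_j>0$ and orthogonal minimal tripotents $e_j$. The number of terms is the rank of $z$, and $\|z\|=\max\lambda_j$. The largest rank is $\rank\Omega$, and the tripotents of that rank form the Shilov boundary. We write $u\le e$ if $e-u$ is a tripotent orthogonal to $u$.

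\smallskip
\noindent\emph{Faces.} The sets $\F_e:=e+(\Omega\cap Z_0(e))$ partition $\overline\Omega$, with $\F_0=\Omega$. We have $|(z|e)|\le\|z\|(e|e)$ and
\begin{equation}\label{eq:face}
\overline{\F_e}=e+\big(\overline\Omega\cap Z_0(e)\big)=\{z\in\overline\Omega:(z|e)=(e|e)\}=\bigcup_{e'\ge e}\F_{e'}.
\end{equation}
A holomorphic map from a connected manifold to $\overline\Omega$ takes values in a single face.

\smallskip
\noindent\emph{Automorphisms.} Let $G$ be the identity component of $\mathrm{Aut}(\Omega)$. Its elements extend holomorphically across $\partial\Omega$ and permute the faces. In this way $G$ acts on tripotents, preserving rank and order. The Lie algebra $\mathfrak g$ consists of the vector fields $a+Lz-\{z,a,z\}$, where $a\in Z$ and $L$ is a derivation, for instance $L=\sqrt{-1}\,e\bx e$. The totally geodesic holomorphic embeddings fixing $0$ are the injective triple homomorphisms. Hence, $\Omega$ contains $\Omega_1\times\cdots\times\Omega_k$ if and only if there are mutually orthogonal subtriples $W_i$ with $\Omega\cap W_i\cong\Omega_i$.

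\smallskip
\noindent\emph{The generic norm.} There is a Hermitian polynomial $h(z,w)=h_\Omega(z,w)$ in $(z,\overline w)$ such that $h(z,z)=\prod(1-\lambda_j^2)$ and $h(z,w)=1-(z|w)+O(|z|^2)$. It has no zero on $\overline\Omega\times\Omega$, and it is irreducible if $\Omega$ is. By polarization, it vanishes on $\F_e\times\F_e$ for $e\neq0$. The transvections $\gamma_w\in G$ depend continuously on $w\in\Omega$, and they satisfy $\gamma_w(0)=w$ and
\begin{equation}\label{eq:h}
h(\gamma_w(t),\gamma_w(t))=h(w,w)\,h(t,t)\,|h(t,-w)|^{-2}.
\end{equation}

\begin{lemma}[cf.\,Mok \cite{Mok22}]\label{lem:proj}
Let $P_W$ be the projection onto a subtriple $W$ which is orthogonal for $(\cdot|\cdot)$. Then, $\|P_Wz\|\le\|z\|$. For a tripotent $u\in W$ and $z\in\overline\Omega$, we have $z\in\overline{\F_u}$ if and only if $P_Wz\in\overline{\F_u}$.
\end{lemma}
\begin{proof}
If $w=P_Wz\ne0$, write $w=\|w\|e+w'$ with a nonzero tripotent $e\in W$ and $w'\perp e$. Then, $\|w\|(e|e)=(z|e)\le\|z\|(e|e)$. The second assertion follows from \eqref{eq:face}.
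\end{proof}

We will use two rigidity theorems.

\begin{theorem}[Tsai \cite{Ts93}]\label{thm:Tsai}
Let $D$ and $\Omega$ be bounded symmetric domains of the same rank $\ge2$, with $D$ irreducible. Then, every proper holomorphic map from $D$ to $\Omega$ is a totally geodesic embedding.
\end{theorem}

Let $D$ be irreducible of rank $\ge 2$, with triple system $Y$ and group $G_D$. The subspaces $Y_0(e)$, for $e$ minimal, form a projective submanifold $\M$ of a Grassmannian. The \emph{slices} $(z+\nu)\cap D$, where $(z,\nu)\in D\times\M$, are the maximal characteristic subdomains of $D$. The group $G_D$ permutes them, acting on pairs by $\gamma(z,\nu)=(\gamma(z),d\gamma_z(\nu))$. This action extends to a transitive action of the complexification of $G_D$ on a projective compactification of $Y\times\M$. The extension theorem for meromorphic functions on the moduli space of slices takes the following form in these coordinates.

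\begin{theorem}[Mok-Tsai \cite{MT92}, see also {\cite[Section 2.1]{KMS25}}]\label{thm:MT}
A meromorphic function on $D\times\M$ which depends only on the slice $(z+\nu)\cap D$ is the restriction of a rational function on $Y\times\M$.
\end{theorem}

\section{Joinable tripotents}
We call tripotents $u$ and $v$ \emph{joinable}, written $u\sim v$, if $\overline{\F_u}\cap\overline{\F_v}\ne\varnothing$. By \eqref{eq:face}, this relation is closed and $G$-invariant, and it passes to smaller tripotents. Orthogonality, in contrast, depends on the base point.

\begin{lemma}\label{lem:sym}
If $u\sim v$, then $\{u,u,v\}=\{v,v,u\}$.
\end{lemma}
\begin{proof}
Take $p\in\overline{\F_u}\cap\overline{\F_v}$. Since $p-u\perp u$ and $p-v\perp v$, we have $\{u,u,v\}=\{u,p,v\}=\{v,p,u\}=\{v,v,u\}$.
\end{proof}

For a minimal tripotent $c$, consider the vector field
\[ V_c(z):=c-2\{c,c,z\}+\{z,c,z\}. \]
We have $\sqrt{-1}\,V_c\in\mathfrak g$, and $V_c(z)=\{z-p,c,z-p\}$ for every $p\in\overline{\F_c}$. Write $z=(1-\beta)c+z_1+z_0$ with $z_j\in Z_j(c)$, so that $\beta=1-(z|c)$. The Peirce rules give $V_c(z)=\beta^2c-\beta z_1+\{z_1,c,z_1\}$, with the last term in $Z_0(c)$. Hence, the flow of $V_c$ is
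\[ E_s(z)=c+z_0+\frac{-\beta c+z_1+s\{z_1,c,z_1\}}{1+s\beta}. \]
Let $z\in\overline\Omega$. If $\beta=0$, then $z\in\overline{\F_c}$ and $E_s(z)=z$. Otherwise $\re(1/\beta)\ge\frac12$, so $E_s(z)$ is holomorphic and bounded for $\re s\ge0$. Since $E_s\in G$ for imaginary $s$, the maximum principle gives $E_s(z)\in\overline\Omega$ for $\re s\ge0$. Moreover,
\[ \lim_{s\to\infty}E_s(z)=c+\pi_c(z),\qquad \pi_c(z):=z_0+\beta^{-1}\{z_1,c,z_1\}. \]
Thus $\|\pi_c(z)\|\le1$. As $\pi_c(0)=0$, we get a holomorphic map $\pi_c:\Omega\to\Omega\cap Z_0(c)$.

\begin{lemma}\label{lem:flow}
Let $c$ be a minimal tripotent, $u$ a nonzero tripotent, and $z\in\overline{\F_u}$.
\begin{enumerate}
\item The number $(V_c(z)|u)$ is real and $\le0$. It vanishes if and only if $c\sim u$.
\item If $c\sim u$ and $(z|c)\ne1$, then $\|\pi_c(z)\|=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\chi(s)=(E_s(z)|u)$ satisfies $|\chi(s)|\le\chi(0)$ for $\re s\ge0$. Hence, $\chi'(0)=(V_c(z)|u)$ is real and $\le0$. If it vanishes, then $\chi$ is constant by the Hopf lemma. In that case $\lim_{s\to\infty}E_s(z)$ lies in $\overline{\F_u}\cap\overline{\F_c}$, so $c\sim u$. Conversely, $(V_c(z)|u)$ is holomorphic and real on $\F_u$, so it is constant on $\overline{\F_u}$. If $c\sim u$, the constant is $0$, because $V_c$ vanishes on $\overline{\F_c}$.

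In the situation of (2), we have just seen that $c+\pi_c(z)\in\overline{\F_u}$. If $\|\pi_c(z)\|<1$, this point lies in $\F_c$, so $u\le c$ by \eqref{eq:face}. Then $u=c$ and $(z|c)=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:equiv}
Let $c$ be minimal, $\gamma\in G$ and $\gamma(\F_c)=\F_{c'}$. Then, $\gamma_*V_c=tV_{c'}$ for some $t>0$.
\end{lemma}
\begin{proof}
The field $\gamma_*V_c\in\sqrt{-1}\,\mathfrak g$ has the form $b+Lz+\{z,b,z\}$ with $L$ linear, and it vanishes to second order at $c'$. So it equals $\{z-c',b,z-c'\}$. At $z=0$ we get $b=\{c',b,c'\}$. As $c'$ is minimal, $b=tc'$ with $t$ real and nonzero. The forward flow of $\gamma_*V_c$ preserves $\overline\Omega$, while that of $-V_{c'}$ does not. Hence, $t>0$.
\end{proof}

The base point in the next proposition is an analogue of the conformal barycenter of Douady-Earle \cite{DE86}.

\begin{proposition}\label{prop:dich}
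Let $\A_1,\ldots,\A_k$ be nonempty sets of minimal tripotents such that $u\sim v$ whenever $u\in\A_i$, $v\in\A_j$ and $i\ne j$. Then, at least one of the following holds.
\begin{enumerate}
\item[(I)] Some minimal tripotent is joinable to all elements of $\A_1\cup\cdots\cup\A_k$.
\item[(II)] After moving all the sets by one element of $G$, we have for each $i$ that every tripotent joinable to all elements of $\A_i$ is orthogonal to $\A_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose finite sets $S_i\subset\A_i$ such that the fields $V_u$, $u\in S_i$, have the same real span as the fields $V_u$, $u\in\A_i$. Put $V=\sum_i\sum_{u\in S_i}V_u$. The flow of $\sqrt{-1}\,V$ preserves the compact convex set $\overline\Omega$. Applying Brouwer's theorem at the times $2^{-m}$ and passing to a limit, we find $p\in\overline\Omega$ with $V(p)=0$.

Suppose $p\in\F_e$ with $e\ne0$. By Lemma \ref{lem:flow}(1), each term of $(V(p)|e)=0$ vanishes. By linearity, $(V_u(p)|e)=0$ for all $u\in\bigcup\A_i$, so $u\sim e$. Any minimal $c\le e$ gives (I).

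Suppose $p\in\Omega$, and move $p$ to $0$. By Lemma \ref{lem:equiv}, the spanning property is preserved, and $V$ becomes $\sum_i\sum_{u\in S_i}t_uV_u$ with $t_u>0$. As $V_u(0)=u$, the set $\A_i$ lies in the span of $S_i$. Put
\[ a_i:=\sum_{u\in S_i}t_uu,\qquad T_i:=\sum_{u\in S_i}t_u\,u\bx u. \]
We have $\sum_ja_j=V(0)=0$, and $T_ja_i=T_ia_j$ by Lemma \ref{lem:sym}. Thus $(\sum_jT_j)a_i=0$. Since the operators $u\bx u$ are positive semidefinite, each of them annihilates $a_i$. So $a_i\perp S_i$, whence $(a_i|a_i)=0$ and $a_i=0$. Now let $v$ be joinable to all elements of $\A_i$. Lemma \ref{lem:sym} gives $T_iv=\{v,v,a_i\}=0$. By positivity again, $v\perp S_i$, and so $v\perp\A_i$.
\end{proof}

\section{Radially proper maps and the separation theorem}\label{sec:sep}
Let $X$ be a bounded domain. An \emph{inner disk} in $X$ is a holomorphic map $\varphi:\Delta\to X$ whose radial limits lie in $\partial X$ almost everywhere. A holomorphic map $g:X\to\Omega$ is \emph{radially proper} if $g\circ\varphi$ is an inner disk in $\Omega$ for every inner disk $\varphi$. Proper maps are radially proper. We denote radial boundary values by an asterisk.

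\begin{lemma}\label{lem:curve}
Every closed irreducible analytic curve in $X$ is the image of an inner disk. In particular, an inner disk passes through every point of $X$, and a radially proper map $X\to\Omega$ has discrete fibers, so that $\dim X\le\dim\Omega$.
\end{lemma}
\begin{proof}
The normalization of the curve carries a nonconstant bounded holomorphic function, so its universal cover is $\Delta$. Let $\varphi:\Delta\to X$ be the resulting map. Suppose $\varphi(t\zeta)$ converges to a point of $X$ as $t\to1$. As the normalization map is finite, the corresponding path in the normalization converges. Then its lift $t\zeta$ converges in $\Delta$, which is absurd. Finally, $X$ contains such a curve through each point, and so does some component of any fiber of positive dimension.
\end{proof}

Let $f:X_1\times\cdots\times X_k\to\Omega$ be holomorphic, where the $X_i$ are bounded domains. When $i$ is given, we write $f(x,y)$ with $x\in X_i$ and $y$ the remaining variables. We call $f$ \emph{separately radially proper} if $f(\cdot,y)$ is radially proper for all $i$ and $y$.

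Let $\Lc_i$ be the set of tripotents $e$ such that, for some sequence $x^\nu\in X_i$, the maps $f(x^\nu,\cdot)$ converge locally uniformly to a map with values in $\F_e$. Let $\varphi$ be an inner disk in $X_i$. By Fatou's theorem for a countable dense set of $y$ and by Montel's theorem, $f(\varphi(t\zeta),\cdot)$ converges as $t\to1$ for almost every $\zeta\in\partial\Delta$. The limit takes values in one face. We denote the tripotent of this face by $u_\varphi(\zeta)\in\Lc_i$. Thus $f$ is separately radially proper if and only if $u_\varphi\ne0$ almost everywhere for all $i$ and $\varphi$.

\begin{lemma}\label{lem:join}
Let $\varphi$ be an inner disk in $X_i$. For almost every $\zeta$, the tripotent $u_\varphi(\zeta)$ is joinable to every element of $\bigcup_{j\ne i}\Lc_j$.
\end{lemma}
\begin{proof}
Joinability is closed and $\Lc_j$ is separable, so it suffices to treat one $v\in\Lc_j$. Let $x^\nu\in X_j$ be a sequence defining $v$. Fix the other variables, and put $\Phi_\nu(t)=f(\varphi(t),x^\nu)$. These uniformly bounded maps converge locally uniformly to a map $\Phi:\Delta\to\F_v$, so $\Phi_\nu^*\to\Phi^*$ weakly in $L^2(\partial\Delta)$. By Mazur's lemma, a sequence of convex combinations of the $\Phi_\nu^*$ converges to $\Phi^*$ almost everywhere. For almost every $\zeta$, all $\Phi_\nu^*(\zeta)$ lie in the closed convex set $\overline{\F_{u_\varphi(\zeta)}}$. Hence, $\Phi^*(\zeta)\in\overline{\F_{u_\varphi(\zeta)}}\cap\overline{\F_v}$.
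\end{proof}

\begin{theorem}\label{thm:sep}
Let $f:X_1\times\cdots\times X_k\to\Omega$ be separately radially proper. Then, at least one of the following holds.
\begin{enumerate}
\item[(I)] For some minimal tripotent $c$, the map $\pi_c\circ f$ to $\Omega\cap Z_0(c)$ is separately radially proper.
\item[(II)] After composing $f$ with an element of $G$, there are mutually orthogonal nonzero subtriples $W_1,\ldots,W_k$ such that
\begin{itemize}
\item $u_\varphi(\zeta)\in W_i$ almost everywhere, for every inner disk $\varphi$ in $X_i$, and
\item $\Lc_j\perp W_i$ for all $j\ne i$.
\end{itemize}
\end{enumerate}
In Case {\rm(II)}, each map $P_{W_i}f(\cdot,y):X_i\to\Omega\cap W_i$ is radially proper.
\end{theorem}
\begin{proof}
Let $\A_i$ be the set of minimal tripotents lying below some $e\in\Lc_i$ which is joinable to all elements of $\bigcup_{j\ne i}\Lc_j$. For $j\neq i$, the elements of $\A_i$ are joinable to those of $\Lc_j$ and of $\A_j$. Let $\varphi$ be an inner disk in $X_i$. By Lemma \ref{lem:join}, for almost every $\zeta$ all minimal tripotents below $u_\varphi(\zeta)$ belong to $\A_i$. In particular, $\A_i\ne\varnothing$. Composing $f$ with $\gamma\in G$ moves all these sets by $\gamma$. We apply Proposition \ref{prop:dich}.

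In its first case, let $c$ be the tripotent obtained there. Fix $i$, $\varphi$ and $y$, and let $z(\zeta)$ be the boundary value of $f(\varphi(\cdot),y)$. By the uniqueness theorem of F. and M. Riesz, $(z(\zeta)|c)\neq1$ almost everywhere, so $\pi_c$ is continuous at $z(\zeta)$. Moreover, $z(\zeta)\in\overline{\F_u}$ for some $u\in\A_i$. Lemma \ref{lem:flow}(2) gives $\|\pi_c(z(\zeta))\|=1$, which proves (I).

In its second case, $\A_i\perp\A_j$ and $\A_i\perp\Lc_j$ for $j\ne i$. Since annihilators are subtriples, the subtriples $W_i$ generated by the $\A_i$ satisfy (II). The last assertion follows from Lemma \ref{lem:proj}.
\end{proof}

\begin{corollary}\label{cor:sep}
Let $f$ be as in Theorem \ref{thm:sep}. Then, $\Omega$ contains a product $\Omega_1\times\cdots\times\Omega_k$ such that each $X_i$ has a radially proper map to $\Omega_i$. In Case {\rm(I)}, the product can be chosen so that $\Omega$ contains $\Omega_1\times\cdots\times\Omega_k\times\Delta$. In particular, $k\le\rank\Omega$.
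\end{corollary}
\begin{proof}
Case (II) is clear. In Case (I), use induction on $\rank\Omega$, noting that $\Omega\cap Z_0(c)$ has smaller rank and that $\Omega$ contains $(\Omega\cap Z_0(c))\times\Delta$.
\end{proof}

\section{Maps between domains of equal rank}
\begin{proof}[Proof of Theorem {\rm\ref{thm:A}}]
Rename all the factors of the source as $X_1,\ldots,X_k$. Put $r_i=\rank X_i\ge2$ if $X_i$ is an irreducible factor of $D$, and $r_i=1$ otherwise. Let $r=\sum r_i$. Restricting each factor of $D$ to a maximal polydisk, we see from Corollary \ref{cor:sep} that any separately radially proper map on $\prod X_i$ has a target of rank $\ge r$. This proves the inequality. For the same reason, a radially proper map on $X_i$ has a target of rank $\ge r_i$.

Suppose $\rank\Omega=r$. Then Case (I) of Theorem \ref{thm:sep} is excluded, so we may assume that (II) holds. Put $\Omega_i=\Omega\cap W_i$, which has rank $\ge r_i$, and
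\[ \widetilde W_i:=\Big(\sum_{j\ne i}W_j\Big)^\perp\supset W_i,\qquad \widetilde\Omega_i:=\Omega\cap\widetilde W_i. \]
Every element of $\widetilde W_i$ has rank at most $r-\sum_{j\ne i}r_j=r_i$. Hence, $\Omega_i$ and $\widetilde\Omega_i$ both have rank $r_i$.

We claim that through every point of $X_i$ there is an inner disk $\varphi_i$ such that $u_i:=u_{\varphi_i}$ has rank $r_i$ almost everywhere. If $r_i=1$, any inner disk will do. Let $r_i\ge2$, fix $y$, and put $g=P_{\widetilde W_i}f(\cdot,y)$. If $x^\nu\to\partial X_i$, then a subsequence of $f(x^\nu,\cdot)$ converges to a map into a face $\F_v$. Here $v\ne0$ because $f$ is proper, and $v\in\Lc_i\subset\widetilde W_i$. By Lemma \ref{lem:proj}, $\|g(x^\nu)\|\to1$ along the subsequence. Thus $g:X_i\to\widetilde\Omega_i$ is proper, and it is totally geodesic by Theorem \ref{thm:Tsai}. Up to automorphisms, $g$ is an injective triple homomorphism between domains of equal rank, so it maps the Shilov boundary to the Shilov boundary. Let $e$ be a tripotent of rank $r_i$ for $X_i$. By Lemma \ref{lem:proj}, the disks $t\mapsto\gamma(te)$, $\gamma\in\mathrm{Aut}(X_i)$, prove the claim.

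Since $u_i(\zeta)$ has rank $r_i$, we have $\overline{\F_{u_i(\zeta)}}\cap W_i=\{u_i(\zeta)\}$. So $P_{W_i}f(\varphi_i(\cdot),y)$ has the boundary values $u_i$ for every $y$. Therefore, $P_{W_i}f=:f_i$ depends only on the $i$-th variable.

Next, put $\Phi(t)=f(\varphi_1(t_1),\ldots,\varphi_k(t_k))$ on $\Delta^k$. Its boundary function $\Phi^*$ on the torus can be computed as an $L^2$-limit by letting $t_i$ tend to the circle first. Hence, $\Phi^*(\zeta)\in\overline{\F_{u_i(\zeta_i)}}$ almost everywhere, for each $i$. The tripotents $u_i(\zeta_i)$ are mutually orthogonal, so \eqref{eq:face} shows that $\Phi^*(\zeta)$ lies in the closed face of their sum. This sum has rank $r$, so its face is a point. Thus $\Phi^*(\zeta)=\sum u_i(\zeta_i)$, and $\Phi$ takes values in $\bigoplus W_i$. As the disks can be chosen through any point, we conclude that
\[ f(x_1,\ldots,x_k)=f_1(x_1)+\cdots+f_k(x_k). \]
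Each $f_i:X_i\to\Omega_i$ is proper, because $f$ is. If $r_i=1$, then $\Omega_i$ is a ball. If $r_i\ge2$, then $f_i$ is a totally geodesic embedding by Theorem \ref{thm:Tsai}. The proof is complete.
\end{proof}

\section{On radially proper maps from irreducible domains of rank $\ge2$}
The following auxiliary result uses the method of moduli maps of Mok-Tsai \cite{MT92} and Tsai \cite{Ts93}.

\begin{proposition}\label{prop:high}
Let $D$ be an irreducible bounded symmetric domain of rank $\ge2$. Then, every radially proper map $g:D\to\Omega$ is proper.
\end{proposition}
\begin{proof}
Write $h_\Omega(g(z),g(w))=H(\Gamma(z),\Gamma(w))$, where $H$ is a Hermitian form on $\C^N$ and $\Gamma:D\to\C^N$ is the bounded map consisting of all monomials in $g$ up to a suitable degree.

For $\xi=(z,\nu)\in D\times\M$, let $T(\xi)$ be the span of the values of $\Gamma$ on the slice $(z+\nu)\cap D$. It is also the span of $\Gamma(z)$ and all derivatives of $\Gamma$ along $\nu$ at $z$. So it has its maximal dimension $s$ outside a proper analytic subset, and $T$ defines a meromorphic map to a Grassmannian. This map is rational by Theorem \ref{thm:MT}. Let $\tau(z,\nu)\in\bigwedge^s\C^N$ be a Pl\"ucker vector for it which is polynomial in $z$ and in homogeneous coordinates of $\nu$.

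The conditions $y\wedge\tau(z,\nu)=0$, for all $\nu\in\M$, form a linear system for $y\in\C^N$ with coefficients in $\C[z]$. Let $y_1(z),\ldots,y_m(z)$ be polynomial solutions which form a basis of its solution space over $\C(z)$. Since $\Gamma$ is a solution, we have
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_a c_ay_a
\end{equation}
with meromorphic functions $c_a$ on $D$.

Fix a minimal tripotent $e\in Y$, and put $\nu_0=Y_0(e)$ and $\xi_t=(te,\nu_0)$. We claim that
\begin{equation}\label{eq:iso}
H(y_a(z),y_b(z))=0\quad\text{for } z=\gamma(e),\ \gamma\in G_D.
\end{equation}
As $G_D$ is a real form of a transitive group, the conditions $\dim T(\gamma\xi_0)=s$ and $\tau(\gamma\xi_1)\ne0$ hold on a dense open subset of $G_D$. So we may assume them. Choose $w_1,\ldots,w_s\in D\cap\nu_0$ such that the vectors $\Gamma(\gamma(te+w_j))$ are independent for $t=0$. Their wedge product is a bounded holomorphic function of $t\in\Delta$, and it is proportional to $\tau(\gamma\xi_t)$. For almost every $\zeta\in\partial\Delta$, its boundary value is nonzero. Moreover, as in Section \ref{sec:sep}, the boundary values of the maps $t\mapsto g(\gamma(te+w_j))$ at almost every $\zeta$ lie in one face $\F_u$ with $u\ne0$. Since $h_\Omega$ vanishes on $\F_u\times\F_u$, the $s$-plane of $\tau(\gamma\xi_\zeta)$ is isotropic for $H$, for almost every $\zeta$ near $1$. By continuity, so is the $s$-plane of $\tau(\gamma\xi_1)$. This plane contains all $y_a(\gamma(e))$, which proves \eqref{eq:iso}.

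The orbit of $e$ is an open piece of the real hypersurface $h_D(z,z)=0$, along which $dh_D\neq0$. As $h_D$ is irreducible, \eqref{eq:iso} implies that $h_D(z,w)$ divides the polynomial $H(y_a(z),y_b(w))$. Put
\[ R(z,w):=\frac{h_\Omega(g(z),g(w))}{h_D(z,w)},\qquad z,w\in D. \]
By \eqref{eq:Gamma}, $R$ is a finite sum of products of a meromorphic function of $z$ and a conjugate meromorphic function of $w$. Hence, the functions $R(\cdot,w)$ span a finite-dimensional space $S$. They are bounded, because $h_D(\cdot,w)$ has no zero on $\overline D$. By Hermitian symmetry, $R(z,w)$ is a finite sum of terms $\psi(z)\overline{\psi'(w)}$ with $\psi,\psi'\in S$, so $R$ is bounded on $D\times D$. Therefore, $h_\Omega(g(z),g(z))\le C\,h_D(z,z)$, and $g$ is proper.
\end{proof}

\section{Construction of maps from balls}
In this section, we write $\B=\B^n$. We push the boundary outwards step by step, as in \cite{Lw85,St89,Dor93}. Each step is an approximate Riemann-Hilbert problem of the kind used for disks by Forstneri\v c-Globevnik \cite{FG92}. We need polynomials of Ryll-Wojtaszczyk type \cite{RW83} with exactly $n$ components. They are provided by Donaldson's transversality argument \cite{Do96}, which we carry out in the simple form required here.

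\begin{lemma}\label{lem:RW}
There is $c_0=c_0(n)>0$ such that, for every $d\ge1$, some homogeneous polynomial map $\Theta_d:\C^n\to\C^n$ of degree $d$ satisfies $c_0\le|\Theta_d|\le1$ on $\partial\B$.
\end{lemma}
\begin{proof}
We may assume $n\ge2$. All constants below depend only on $n$. For unit vectors $\xi,\eta$, put
\[ \varrho(\xi,\eta)=\sqrt{d(1-|\langle\xi,\eta\rangle|^2)},\qquad p_\eta(\xi)=\langle\xi,\eta\rangle^d. \]
Then, $\varrho$ is a metric on $\mathbb P^{n-1}$ whose balls of radius $R$ have normalized volume $\min\{1,R^2/d\}^{n-1}$. We have $|p_\eta|\le e^{-\varrho^2/2}$, and $|p_\eta|\ge\frac12$ on $U_\eta:=\{\varrho(\cdot,\eta)\le\frac14\}$. Let $\Lambda$ be a maximal $\frac14$-separated set. The sets $U_\eta$, $\eta\in\Lambda$, cover $\partial\B$, and a ball of radius $R\ge1$ contains at most $CR^{2n-2}$ points of $\Lambda$. Hence, $\sum_\Lambda|p_\eta|\le C_0$ for some $C_0\geq 1$.

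\emph{Local step.} Let $P:\C^n\to\C^n$ be homogeneous of degree $d$ with $|P|\le C_0$ on $\partial\B$, and let $0<\varepsilon\le\frac14$. We claim that for each $\eta$ there is $a\in\C^n$ such that $|a|\le\varepsilon$ and
\[ |P+ap_\eta|\ge\theta(\varepsilon):=\frac{\varepsilon}{C_1\log^{n-1}(1/\varepsilon)}\quad\text{on }U_\eta, \]
where $C_1\ge1$. For $y\in\C^n$ with $\langle y,\eta\rangle=0$, put $Q(y)=P(\eta+y/\sqrt d)$. Then $|Q(y)|\le C_0e^{|y|^2/2}$, and every value of $P/p_\eta$ on $U_\eta$ is a value of $Q$ on $|y|\le1$. There $Q$ differs from its Taylor polynomial $Q_m$ of degree $m$ by at most $C2^{-m}$. Since $Q_m$ has only $n-1$ variables, a dimension count gives a nonzero polynomial $S$ of degree at most $\ell=Cm^{n-1}$ with $S\circ Q_m=0$. Let $b$ maximize $|S|$ on the closed ball of radius $\varepsilon$. On the ball of radius $\varepsilon(1+1/\ell)$ we have $|S|\le e|S(b)|$. By the Schwarz lemma, $S$ has no zero within distance $\varepsilon/(4\ell)$ of $b$. So $|Q-b|\ge\varepsilon/(4\ell)-C2^{-m}$ for $|y|\le1$. The claim follows with $a=-b$ and $m$ a large multiple of $\log(1/\varepsilon)$.

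\emph{Global step.} For large $R$, split $\Lambda$ into $M=\lceil CR^{2n-2}\rceil$ classes $\Lambda_j$, each of which is $R$-separated. Put $\varepsilon_1=\frac14$, $\varepsilon_{j+1}=\theta(\varepsilon_j)/(4C_0)$ and $P_0=0$. Define $P_j=P_{j-1}+\sum_{\eta\in\Lambda_j}a_\eta p_\eta$, where $a_\eta$ is given by the local step for $P_{j-1}$ and $\varepsilon_j$. Then $|P_j|\le C_0$, and on $U_\eta$, $\eta\in\Lambda_j$, we have
\[ |P_M|\ge\theta(\varepsilon_j)-Ce^{-R^2/4}\varepsilon_j-C_0\varepsilon_{j+1}. \]
The numbers $L_j=\log(1/\varepsilon_j)$ satisfy $L_{j+1}\le L_j+C\sqrt{L_j}$, so $L_j\le Cj^2$. Thus $\varepsilon_j/\theta(\varepsilon_j)$ is bounded by a polynomial in $R$ for $j\le M$. We can therefore fix $R$, independently of $d$, so that the middle term is at most $\theta(\varepsilon_j)/4$. Then $|P_M|\ge\varepsilon_{M+1}$ on $\partial\B$, and we take $\Theta_d=P_M/C_0$.
\end{proof}

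\begin{lemma}\label{lem:push}
Let $U\subset\C^N$ be a convex domain, and let $\sigma:U\to\mathbb R$ be continuous and unbounded above. Suppose there is $\kappa>0$ with the following property. For every continuous $F:\overline\B\to U$ with $\sigma\circ F\ge1$, there is a continuous $\Phi:\overline\B\times\overline\B\to U$, holomorphic in the second variable, such that
\[ \Phi(x,0)=F(x),\qquad\sigma(\Phi(x,t))\ge\sigma(F(x))+\kappa|t|^2. \]
Then, there is a holomorphic map $F:\B\to U$ with $\sigma(F(x))\to+\infty$ as $|x|\to1$.
\end{lemma}
\begin{proof}
Let $p$ be a homogeneous polynomial of degree $m$ with $|p|\le A$ on $\overline\B$. For unit vectors $\xi,v$ with $\langle v,\xi\rangle=0$, we have $|p(\xi+tv)|\le A(1+|t|^2)^{m/2}$, so $|dp_\xi(v)|\le A\sqrt{em}$ by Cauchy's estimate. Together with Euler's formula, this gives
\[ |\overline{x_j}\,p-m^{-1}\partial_jp|\le CA/\sqrt m \]
on $\partial\B$, and then on $\overline\B$ by homogeneity. The polynomial $m^{-1}\partial_jp$ is again homogeneous and bounded by $CA$, so the estimate can be iterated. With the Stone-Weierstrass theorem, we obtain the following. For every continuous function $\vartheta$ on $\overline\B$ and every multi-index $\alpha\neq0$, the uniform distance on $\overline\B$ from $\vartheta\,\Theta_d^\alpha$ to the holomorphic polynomials tends to $0$ as $d\to\infty$.

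Let $F$ be a polynomial map as in the hypothesis, and put $F^{(d)}(x)=\Phi(x,\Theta_d(x)/2)$. Expanding $\Phi$ in powers of $t$, we see that the distance from $F^{(d)}$ to the polynomial maps tends to $0$. The maps $F^{(d)}$ take values in a fixed compact subset of $U$, and they converge to $F$ locally uniformly in $\B$. Moreover, $\sigma\circ F^{(d)}\ge\sigma\circ F$ on $\overline\B$, with a gain of at least $\kappa c_0^2/4$ on $\partial\B$.

Start from a constant map $F_0$ with $\sigma\circ F_0\ge3$. By the above, we can choose polynomial maps $F_j:\overline\B\to U$ inductively such that
\[ \sigma\circ F_{j+1}\ge\sigma\circ F_j-2^{-j}\ \text{ on }\overline\B,\qquad \sigma\circ F_{j+1}\ge\sigma\circ F_j+\kappa c_0^2/8\ \text{ on }\partial\B, \]
and $F_{j+1}$ is as close to $F_j$ as we wish on $\{|x|\le1-2^{-j}\}$. We may thus arrange that $F_j$ converges to a holomorphic map $F$ with $F(0)\in U$. By convexity, $F(\B)\subset U$. Since $\sigma\circ F\ge\sigma\circ F_j-2$ on $\B$, we get $\liminf_{|x|\to1}\sigma(F(x))\ge j\kappa c_0^2/8$ for every $j$.
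\end{proof}

Let $\mathbb H=\{\omega\in\C:\re\omega>0\}$. Part (1) of the next proposition is a special case of Dor's theorem \cite{Dor93}. Part (2) is the source of condition (b).

\begin{proposition}\label{prop:ball}
Let $\Omega$ be a bounded symmetric domain.
\begin{enumerate}
\item If $\dim\Omega>n$, then there is a proper holomorphic map from $\B^n$ to $\Omega$.
\item If $\dim\Omega\ge n$, then there is a holomorphic map $(g,\omega):\B^n\to\Omega\times\mathbb H$ such that $\re\omega(x^\nu)\to+\infty$ whenever $|x^\nu|\to1$ and $g(x^\nu)$ stays in a compact subset of $\Omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
The function $\psi(w)=-\log h(w,w)$ exhausts $\Omega$, and $\psi(w)\ge|w|^2$. For $|t|\le\delta$, with $\delta$ small, put $L_w(t)=2\log h(t,-w)$. Then, $|L_w(t)|\le C|t|$ uniformly in $w\in\Omega$, and \eqref{eq:h} becomes
\begin{equation}\label{eq:psi}
\psi(\gamma_w(t))=\psi(w)+\psi(t)+\re L_w(t).
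\end{equation}

(1) We take $U=\Omega$ and $\sigma=\psi$ in Lemma \ref{lem:push}. On $\{\psi\ge1\}$ the length $|w|$ is bounded below, and $L_w(t)=2(t|w)+O(|t|^2)$. By the implicit function theorem, the hypersurface $\{L_w=0\}$ contains a graph over the closed ball of some fixed radius $\delta'$ in the hyperplane $\{(t|w)=0\}$. The graph depends continuously on $w$. Along a given map $F$, these hyperplanes form a trivial bundle of rank $\ge n$ over $\overline\B$. Choosing $n$ orthonormal continuous sections, we obtain a continuous map $\chi(x,t)$, holomorphic in $t$, with
\[ \chi(x,0)=0,\qquad |\chi(x,t)|\ge\delta'|t|,\qquad L_{F(x)}(\chi(x,t))=0. \]
By \eqref{eq:psi}, the map $\Phi=\gamma_{F(x)}(\chi(x,t))$ satisfies the hypothesis of Lemma \ref{lem:push}.

(2) We take $U=\Omega\times\mathbb H$ and $\sigma(w,\omega)=\log\re\omega+\lambda\psi(w)$, where $\lambda>0$ is small. Identify $\C^n$ isometrically with a subspace of $Z$. For $t\in\C^n$ with $|t|\le\delta$, put
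\[ \Psi_{w,\omega}(t):=\big(\gamma_w(t),\ \omega-\lambda(\re\omega)L_w(t)\big),\qquad \mu:=\lambda\re L_w(t). \]
Choose $\lambda$ so that $|\mu|\le\frac12$ and $\mu^2\le\lambda|t|^2/2$ for all $w$ and $t$. Then $\Psi_{w,\omega}(t)\in U$, and \eqref{eq:psi} gives
\[ \sigma(\Psi_{w,\omega}(t))-\sigma(w,\omega)=\log(1-\mu)+\mu+\lambda\psi(t)\ge-\mu^2+\lambda|t|^2\ge\tfrac12\lambda|t|^2. \]
So Lemma \ref{lem:push} applies with $\Phi(x,t)=\Psi_{F(x)}(\delta t)$. It yields a map $(g,\omega)$ with $\log\re\omega+\lambda\psi\circ g\to+\infty$, as desired.
\end{proof}

\section{The existence criterion}
\begin{proof}[Proof of Theorem {\rm\ref{thm:B}}]
Condition (a) is clearly sufficient. Assume (b). For each factor of rank $\ge2$ take a proper map $g_i:D_i\to\Omega_i$, and put $\omega_i=1$. For each ball factor take $(g_i,\omega_i)$ from Proposition \ref{prop:ball}(2). Consider
\[ x\mapsto\Big(g_1(x_1),\ldots,g_k(x_k),\ \sum_i\omega_i(x_i)\Big)\in\Omega_1\times\cdots\times\Omega_k\times\mathbb H. \]
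If $x_i\to\partial D_i$ while $g_i(x_i)$ stays in a compact set, then the real part of the last component tends to $+\infty$. So this map is proper. As $\mathbb H\cong\Delta$, condition (b) is sufficient.

Conversely, let $f:D\to\Omega$ be proper, and apply Theorem \ref{thm:sep}. In Case (I), condition (b) follows from Corollary \ref{cor:sep}, Proposition \ref{prop:high} and Lemma \ref{lem:curve}. In Case (II), each $D_i$ has a radially proper map to $\Omega_i=\Omega\cap W_i$. This map is proper if $\rank D_i\ge2$, and $\dim D_i\le\dim\Omega_i$ in any case. If some nonzero tripotent is orthogonal to all the $W_j$, then (b) holds again. Suppose there is no such tripotent. We will prove (a).

By Proposition \ref{prop:ball}(1), it only remains to treat a ball factor with $\dim D_i=\dim\Omega_i$. Fix $y$, and write $f(\cdot,y)=g+g'$ with $g=P_{W_i}f(\cdot,y)$. The map $g:D_i\to\Omega_i$ is open, as it is equidimensional with discrete fibers. We claim that $g'(D_i)\perp W_i$.

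Fix $x\in D_i$, and write $g(x)=\sum\lambda_ac_a$ with orthogonal nonzero tripotents $c_a\in W_i$ and $0<\lambda_a<1$. For each $a$, the preimage under $g$ of the line $g(x)+\C c_a$ contains a closed irreducible curve through $x$. By Lemma \ref{lem:curve}, this curve is the image of an inner disk $\varphi$. We have
\[ g\circ\varphi=\beta c_a+\sum_{b\ne a}\lambda_bc_b \]
for a holomorphic function $\beta:\Delta\to\Delta$. Radial properness gives $|\beta^*|=1$ almost everywhere. By Lemma \ref{lem:proj}, the boundary values of both $g\circ\varphi$ and $(g+g')\circ\varphi$ lie in $\beta^*c_a+Z_0(c_a)$. Hence, $g'\circ\varphi$ takes values in $Z_0(c_a)$, and in particular $g'(x)\perp c_a$. Summing over $a$, we get $g'(x)\bx g(x)=0$ for all $x$. Polarization yields $g'(x)\bx g(x')=0$ for all $x,x'$. Since $g$ is open, the claim follows.

Suppose $g$ is not proper. Then there is a sequence $x^\nu\to\partial D_i$ such that $g(x^\nu)\to w\in\Omega_i$ and $f(x^\nu,\cdot)$ converges to a map into a face $\F_v$. We have $v\ne0$ because $f$ is proper. As $v\in\Lc_i$, it is orthogonal to $W_j$ for $j\ne i$. By the claim, the limit of $f(x^\nu,y)$ is $w+w'$ with $w'\in W_i^\perp$. Since $\|w\|<1$, the tripotent $v$ is the part of the spectral decomposition of $w'$ with coefficient $1$. So $v$ lies in the subtriple $W_i^\perp$ as well, contrary to our assumption. Hence, $g$ is proper and (a) holds.
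\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:C}}]
Part (1) is condition (b) with $\Omega_i=\Delta^{n_i}$. For Part (2), recall that matrices $x,y$ are orthogonal if and only if $xy^*=0$ and $x^*y=0$. After unitary changes of bases, mutually orthogonal subtriples therefore lie in disjoint diagonal blocks. So we may take $\Omega_i=D^{\mathrm I}_{a_i,b_i}$ in Theorem \ref{thm:B}, and an extra disk requires one more row and one more column. It remains to note that $\B^m$ maps properly to $D^{\mathrm I}_{a,b}$ if and only if $ab>m$, or $ab=m$ and $\min\{a,b\}=1$. This follows from Proposition \ref{prop:ball}(1) and from the fact that a proper holomorphic map between irreducible bounded symmetric domains of the same dimension $\ge2$ is biholomorphic \cite[Theorem 1.1]{BJ14}.
\end{proof}

\begin{remark}
The map $g$ in Proposition \ref{prop:ball}(2) is radially proper, because a holomorphic function on $\Delta$ with positive real part has finite radial limits almost everywhere. If $\dim\Omega=n\ge2$ and $\Omega$ is not a ball, then $g$ is not proper by \cite{BJ14}. Thus Proposition \ref{prop:high} does not extend to balls.
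\end{remark}

\end{document}
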